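# A SHORT PROOF OF THE FREE LINE THEOREM FOR THE OPEN ANNULUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillou and Sauzet proved that a homeomorphism of the open annulus which is isotopic to the identity and has a fixed point free lift either moves an essential simple closed curve off itself, or has a line from end to end that lifts to a Brouwer line. We give a short proof, based on an arbitrary tiling by small rectangles. Its only dynamical input is Brouwer's lemma on periodic points.

## 0. Introduction.

This note gives a new proof of the theorem below. A set is **free** for a map if it is disjoint from its image. A **Brouwer line** for a homeomorphism $h$ of the plane is a properly embedded line $L$ which is free and separates $h^{-1}(L)$ from $h(L)$.

**0.1 Theorem** (Guillou [G2], Sauzet [S]). *Let $H$ be a homeomorphism of $A=S^1\times\mathbf R$ isotopic to the identity, and suppose that some lift $h$ of $H$ to $\mathbf R^2$ has no fixed point. Then at least one of the following holds.*

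*(a) Some essential simple closed curve of $A$ is free for $H$. Its preimage is then a Brouwer line for $h$.*

*(b) Some properly embedded line of $A$, running from one end to the other, lifts to a Brouwer line for $h$.*

Guillou's proof builds a theory of critical discs and their extensions on top of translation arcs, and ends with a case analysis of infinite bands of such discs. Sauzet's thesis, which I know through the accounts in [LR] and [W], develops maximal free brick decompositions. For homeomorphisms without wandering points, the theorem is deduced in [BCL] from Le Calvez's equivariant foliation theorem [L].

None of these tools is used here, nor is the plane translation theorem. We tile the plane by small bricks and assume that the theorem fails. The attractors invariant under the deck group then fall into two kinds, large and small. We choose a small one and a large one with nothing in between, and cut the gap between them into a left half and a right half. The small attractor together with the right half is an attractor, and its boundary contains the required line. Non-compactness is handled by truncating one integer-valued function near the ends.

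**Note.** Several ingredients are borrowed.

- Bricks and their attractors come from Le Calvez and Sauzet [LS]. They are used on the closed annulus in [BCLP] and [Bo].
- Lemma 1.3 is Franks' lemma [F1], in the form for closed bricks due to Guillou and Le Roux [LR]. Playing chains that turn to the right against chains that turn to the left is also Franks' idea.
- Totally ordered families of attractors appear in [L].
- Free curves are obtained as level sets of a Lyapunov function in [F2]. Our potentials are a discrete form of the equivariant Lyapunov functions of [FKLZ] and [M].
- Lemma 2.3(1) is known (see [G3]). Proposition 2.4 is the first part of [G2, Lemma 4.3], proved here by averaging instead of by surgery.

The choice of the gap (Fact 3.4) and the truncation (Fact 3.7) are, as far as I know, new in this setting.

## 1. Bricks and attractors.

Let $H$ and $h$ be as in Theorem 0.1. We write $t(x,y)=(x+1,y)$ and $\pi:\mathbf R^2\to A=\mathbf R^2/t$. *Translate* and *invariant* always refer to powers of $t$, and *free* refers to $h$ for subsets of the plane. A **strip** is a set $\{|y|\le n\}$.

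Since $H$ is isotopic to the identity, it fixes each end of $A$, and $h$ preserves orientation and commutes with $t$. In particular $h$ and $h^{-1}$ move the points of a given strip by a bounded distance. Conjugating by $(x,y)\mapsto(-x,y)$ changes neither the hypothesis nor the conclusion, so we may exchange left and right when convenient.

Apart from standard plane topology and Sard's theorem, we quote only the following result.

**1.1 Lemma** (Brouwer [B]; see also [G1]). *An orientation preserving homeomorphism of the plane which has a periodic point has a fixed point.*

On each strip, $|h(z)-z|$ has a positive lower bound. We can therefore cut the plane into horizontal rows, and each row into small closed rectangles, so as to obtain a locally finite invariant tiling by free rectangles, called **bricks**. We stagger the cuts of adjacent rows, so that exactly three bricks meet at each vertex.

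A set of bricks is identified with its union. Its boundary is a closed one-dimensional submanifold, formed by the edges that separate a brick of the set from a brick not in the set.

**1.2 Definition.** There is an **arrow** $B\to B'$ if $h(B)$ meets $B'$. A **chain** is a sequence of consecutive arrows. We write $B\le B'$ if $B=B'$ or some chain leads from $B$ to $B'$. An **attractor** is a set of bricks which no arrow leaves.

If $X$ is an attractor and $z\in X$, every brick containing $h(z)$ belongs to $X$. Hence $h(X)\subset\operatorname{int}X$, and *the boundary of an attractor is free*.

**1.3 Lemma.** *There is no closed chain.*

*Proof.* Take a shortest closed chain $(B_i)_{i\in\mathbf Z/n}$, and points $z_i\in B_i$ with $h(z_i)\in B_{i+1}$. By minimality the $B_i$ are distinct, and the only arrows among them are the $B_i\to B_{i+1}$. So neither $h(z_{i-1})$ nor $z_i$ lies in a brick $B_j$ with $j\ne i$.

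Join $h(z_{i-1})$ to $z_i$ by an arc, possibly a point, lying in $\operatorname{int}B_i$ except perhaps for its extremities. These arcs are free and pairwise disjoint, so they have pairwise disjoint free disc neighbourhoods $D_i$. Let $g$ be a homeomorphism supported in $\bigcup D_i$ with $g(h(z_{i-1}))=z_i$ for all $i$.

Then $gh$ preserves orientation and has a periodic point, hence a fixed point $z$. Since $h(z)\ne z$, the points $z$ and $h(z)$ lie in the same $D_i$. This is impossible because $D_i$ is free. ∎

## 2. Vertical lines.

**2.1 Definition.** A subset of the plane is **tame** if it meets every strip in a compact set. It is **long** if it is connected, unbounded and contained in a strip. A **vertical line** is a properly embedded line along which $y$ tends to $-\infty$ at one end and to $+\infty$ at the other.

A vertical line $L$ has two closed sides $L^-$ and $L^+$. They contain respectively the far left and the far right of every strip.

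**2.2 Lemma.** *Let $X$ be a set of bricks or a closed subsurface with smooth boundary. Suppose that every component of $\partial X$ is tame, and that $\operatorname{int}X$ and $\mathbf R^2\setminus X$ each contain a long set. Then $\partial X$ contains a vertical line.*

*Proof.* An arc in general position from one long set to the other crosses $\partial X$ an odd number of times. So it crosses some component $L$ an odd number of times, and $L$ separates the two long sets.

If $L$ is not vertical then, being a circle or a tame line, it is bounded above or below, say below. For $n$ large, and then $m$ large, the connected set
$$\{y\le -n\}\cup\{|y|\le n,\ |x|\ge m\}$$
misses $L$ and meets both long sets. This is a contradiction. ∎

**2.3 Lemma.** *Let $L$ be a vertical line.*

*(1) If $L$ is free, it has a side $E$ with $h(E)\subset\operatorname{int}E$, and it is a Brouwer line.*

*(2) If $L\cap h^{-1}(L)$ is bounded above, $L$ has a side $E$ with $h(E\cap\{y\ge n\})\subset\operatorname{int}E$ for large $n$.*

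*Proof.* Suppose that a connected subset $Q$ of a side $E$ contains a horizontal half-line and misses $h^{-1}(L)$. Then $h(Q)$ is connected, misses $L$, and meets $E$ far out in some strip. So $h(Q)\subset\operatorname{int}E$.

In case (1), take for $Q=E$ the side which misses $h^{-1}(L)$. Then $h(L)$ and $h^{-1}(L)$ lie on opposite sides of $L$.

In case (2), the upper end of the vertical line $h^{-1}(L)$ misses $L$, hence misses a side $E$. So $E\cap\{y\ge m\}$ misses $h^{-1}(L)$ for some $m$. Take for $Q$ the component of this set containing the upper end of $L$. It contains $E\cap\{y\ge n\}$ for large $n$, because every point of $E$ is joined to $L$ by a horizontal segment in $E$. ∎

**2.4 Proposition.** *If some vertical line is free, then conclusion (b) of Theorem 0.1 holds.*

*Proof.* Let $L$ be such a line. By Lemma 2.3 we may suppose that $h(L^+)\subset\operatorname{int}L^+$. Choose a smooth function $u:\mathbf R^2\to[0,1]$ equal to $0$ on $L^-$ and to $1$ on $h(L^+)$. Then $u\circ h\ge u$, with strict inequality wherever $0<u<1$. In every strip, $u=0$ far to the left and $u=1$ far to the right. So the sums in
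$$f=\sum_{k\ge0}u\circ t^{-k}+\sum_{k>0}\,(u\circ t^{k}-1)$$
are locally finite. The smooth function $f$ satisfies
$$f\circ t=f+1,\qquad f(h(z))>f(z)\ \text{ whenever } f(z)\notin\mathbf Z .$$

Let $c\notin\mathbf Z$ be a regular value of $f$. The level set $f^{-1}(c)$ is free and disjoint from its translates. Since $f-x$ is bounded on every strip, Lemma 2.2 applies to $\{f\ge c\}$ and gives a vertical line $L'\subset f^{-1}(c)$. It is a Brouwer line by Lemma 2.3, and $\pi$ embeds it properly in $A$ as a line joining the two ends. ∎

## 3. Existence of a free curve.

**3.1 Theorem.** *If no essential simple closed curve of $A$ is free for $H$, then some vertical line is free for $h$.*

With Proposition 2.4, this gives the alternative of Theorem 0.1. For the second sentence of (a), let $\Gamma$ be a free essential simple closed curve, and let $E$ be its closed side which misses $H^{-1}(\Gamma)$. Then $H(E)$ is connected, misses $\Gamma$ and is a neighbourhood of the same end as $E$. So $H(E)\subset\operatorname{int}E$, and $\pi^{-1}(\Gamma)$ is a Brouwer line.

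*Proof of Theorem 3.1.* Assume that there is neither a free essential simple closed curve nor a free vertical line.

Let $Y$ be an invariant attractor. Then $\pi(\partial Y)$ is a closed one-dimensional submanifold of $A$, free for $H$. By our assumption, each of its components is either a contractible circle or a line whose two ends go to the same end of $A$. In both cases it bounds a simply connected region of $A$. It follows that *the components of $\partial Y$ are tame, are not vertical, and are disjoint from their own translates*.

**3.2 Definition.** An invariant attractor $Y$ is **large** if the interior of $\pi(Y)$ contains an essential loop. It is **small** if $A\setminus\pi(Y)$ contains one.

**3.3 Fact.** *Every invariant attractor $Y$ is large or small, and not both.*

*Proof.* Take an essential polygonal loop transverse to $\pi(\partial Y)$, with as few crossings as possible. If it crosses a component, it has an arc inside the simply connected region bounded by that component, with both extremities on the component. Replacing this arc by a path running just outside the region preserves the homotopy class and removes crossings. So the loop misses $\pi(\partial Y)$, and $Y$ is large or small.

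Essential loops lift to long sets. If $Y$ were both large and small, Lemma 2.2 would give a vertical line in $\partial Y$. ∎

**3.4 Fact.** *There are invariant attractors $Z\subset Y$, with $Z$ small and $Y$ large, such that no other invariant attractor lies between them.*

*Proof.* Take a maximal family of invariant attractors totally ordered by inclusion. It contains the empty set, which is small, and the plane, which is large. Let $Z$ be the union of its small members and $Y$ the intersection of its large members, as sets of bricks. These are invariant attractors, and $Z\subset Y$.

A loop meets the projections of only finitely many bricks, up to translation. So a loop avoiding $\pi(Y)$ would avoid the projection of a single large member. Likewise, a loop interior to $\pi(Z)$ would be interior to the projection of a single small member. By Fact 3.3, $Y$ is large and $Z$ is small.

An invariant attractor between $Z$ and $Y$ is comparable with every member of the family, so it is a member. It equals $Y$ if it is large and $Z$ if it is small. ∎

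We fix such a pair. Let $C$ be the set of bricks of $Y$ not in $Z$, and fix $B_0\in C$.

For any $B\in C$, add to $Z$ all bricks $B'$ such that $t^kB\le B'$ for some $k$. The result is an invariant attractor, strictly larger than $Z$ and contained in $Y$, so it is $Y$. Consequently:

$(*)$ *For every $B\in C$ there are integers $j,m$ with $t^jB_0\le B\le t^mB_0$.*

A chain with both extremities in $C$ stays in $C$, since it can leave neither $Y$ nor $Z$.

**3.5 Definition.** A **potential** is a function $\varphi$ on the bricks which equals $+\infty$ on $Z$, equals $-\infty$ outside $Y$, takes integer values on $C$, and satisfies
$$\varphi(tB)=\varphi(B)+1,\qquad \varphi(B)\le\varphi(B')\ \text{ whenever } B\to B'.$$

**3.6 Fact.** *After exchanging left and right if necessary, there is a potential.*

*Proof.* We cannot have both $t^pB_0\le B_0$ and $B_0\le t^qB_0$ with $p,q>0$. Indeed, translates of these chains would give a closed chain $t^{pq}B_0\le B_0\le t^{pq}B_0$, contrary to Lemma 1.3. So we may suppose that $t^kB_0\le B_0$ holds only for $k\le0$. For $B\in C$ put
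$$\varphi(B)=\max\{k:\ t^kB_0\le B\}.$$
With the notation of $(*)$, this set of integers contains $j$ and is bounded above by $m$. Extend $\varphi$ by $+\infty$ on $Z$ and by $-\infty$ outside $Y$. The two required properties are immediate. ∎

We shall find the line in the boundary of $\{\varphi\ge0\}$. The next step ensures that a component of this boundary cannot keep returning to a fixed strip. A brick **borders** a curve if one of its edges lies on the curve.

**3.7 Fact.** *The potential can be chosen so that, for each component $\ell$ of $\partial Y$ or of $\partial Z$, it is bounded on the bricks of $C$ that border $\ell$.*

*Proof.* There is nothing to prove for compact components. We treat the lines whose two ends go up, changing $\varphi$ only above $B_0$. The lines whose ends go down are then treated symmetrically, changing it only below $B_0$.

Suppose that there is an upward line. Its projection contains a ray $r$ of edges going to the upper end of $A$. Follow a simple path of edges coming from the lower end until it first meets $r$, and then follow $r$. This line lifts to a vertical line $\Lambda$ disjoint from its translates. Above some height, all these translates lie in the free set $\partial Y$, or all lie in the free set $\partial Z$. Put
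$$\theta(B)=k\quad\text{if $B$ lies between $t^k\Lambda$ and $t^{k+1}\Lambda$.}$$

First, *$\theta$ is bounded on the bricks that border any upward line $\ell$.* If $\ell\subset\partial Y$, consider the bordering bricks outside $Y$. If $\ell\subset\partial Z$, consider those in $Z$. As we travel along $\ell$, each of these bricks shares an edge with the next, and that edge lies in neither $\partial Y$ nor $\partial Z$. So $\theta$ is constant on them near each end of $\ell$. Across $\ell$, it changes by at most $1$.

It is therefore enough to make $\varphi-\theta$ bounded on the bricks of $C$ above some height.

Lemma 2.3(2) applies to $\Lambda$, and hence to its translates with the same side and the same $n$. Take $n$ above $B_0$, and call a brick **high** if it lies in $\{y\ge n\}$. According to the side given by the lemma, $\theta$ is either non-decreasing along all arrows between high bricks, or non-increasing along all of them.

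Since $H$ fixes the ends, there are, up to translation, only finitely many arrows with exactly one high extremity. The function $\varphi-\theta$ is invariant on $C$. So there is an integer $M$ such that $|\varphi-\theta|\le M$ on every brick of $C$ which is an extremity of such an arrow.

**First case: $\theta$ is non-decreasing.** On the high bricks of $C$, replace $\varphi$ by
$$\max\bigl(\theta-M,\ \min(\varphi,\ \theta+M)\bigr).$$
The new function is non-decreasing along arrows between high bricks of $C$, because $\varphi$ and $\theta$ are. For any other arrow between bricks of $C$, neither value has changed. So the new function is a potential, and it differs from $\theta$ by at most $M$ on the high bricks of $C$.

**Second case: $\theta$ is non-increasing.** No change is needed. Here $\varphi-\theta$ is non-decreasing along arrows between high bricks of $C$. By $(*)$, any high brick of $C$ lies on a chain in $C$ whose first and last bricks are not high. The maximal run of high bricks containing it begins and ends at bricks where $|\varphi-\theta|\le M$. The same bound therefore holds throughout the run. ∎

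We now finish the proof of Theorem 3.1. Take $\varphi$ as in Fact 3.7, and let $X$ be the attractor $\{\varphi\ge0\}$. For each brick $B$,
$$
\begin{aligned}
t^kB\in X&\iff B\in Y&&\text{for $k$ near }+\infty,\\
t^kB\in X&\iff B\in Z&&\text{for $k$ near }-\infty.
\end{aligned}
\tag{$**$}
$$
By Fact 3.7, this holds uniformly for all the bricks bordering a given component of $\partial Y$ or of $\partial Z$. We check the two hypotheses of Lemma 2.2.

• *There are long sets in $\operatorname{int}X$ and outside $X$.* Lift an essential loop interior to $\pi(Y)$ to a periodic path. Up to translation this path meets finitely many bricks, all in $Y$. By $(**)$, its right-hand tail lies in $\operatorname{int}X$. In the same way, an essential loop avoiding $\pi(Z)$ lifts to a path whose left-hand tail avoids $X$.

• *Every component $L$ of $\partial X$ is tame.* Otherwise $L$ contains infinitely many translates $t^ke$ of a single edge $e$. Suppose that these $k$ are unbounded above. By $(**)$, $e$ lies on a component $\ell$ of $\partial Y$. By the uniformity, $t^k\ell\subset\partial X$ for all large $k$, so $t^k\ell$ is a component of $\partial X$. Thus $L=t^k\ell$ for infinitely many $k$, although the translates of $\ell$ are pairwise disjoint. If the $k$ are unbounded below, the same argument applies with $Z$ in place of $Y$.

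Lemma 2.2 now gives a vertical line in $\partial X$. It is free because $X$ is an attractor, which contradicts our assumption. This proves Theorem 3.1, and with it Theorem 0.1. ∎
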